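\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OQ}{Open Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

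\title{Laminates decide the three-state problem but not the four-state problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the approximate three-state problem for every homogeneous linear differential operator with constant coefficients. Three incompatible states fail to be rigid exactly when they form a possibly degenerate $T_3$ configuration, and in all other cases a linear rigidity estimate holds. Nothing similar is true for four states: we construct an operator of constant rank and four states that support no non-trivial laminate, but admit a non-constant exact solution. The rigidity result rests on a Harnack inequality: if an $\A$-free field takes values in a pointed convex cone that avoids the wave cone, then its modulus is locally a Muckenhoupt $A_\infty$ weight, or vanishes identically.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35B05 - 35B60 - 35E20 - 35G35 - 49J45.}

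\section{Introduction}

Let $\A$ be a homogeneous linear differential operator of order $k$ with constant coefficients, acting on maps $u:\Omega\subset\R^m\to\R^n$. The one-dimensional oscillations compatible with $\A(u)=0$ are those whose amplitude lies in the wave cone $\Lambda_\A$, see \eqref{LAMBDA}. Iterating them produces \emph{laminates}, which are the building blocks of convex integration. A basic question of compensated compactness, going back to L. Tartar \cite{TAR83,TAR93}, is to what extent laminates account for the lack of rigidity of a differential inclusion.

The standard test for this question is the $s$-state problem. We are given
\begin{equation}\label{states}
K=\{a_1,\dots,a_s\}\subset\R^n,\qquad a_i-a_j\notin\Lambda_\A\ \text{ for } i\ne j .
\end{equation}
An \emph{exact solution} is a map with $u\in K$ a.e. and $\A(u)=0$. An \emph{approximate solution} is a sequence with
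\begin{equation}\label{approx}
\|\dist(u_j,K)\|_{L^2(\Omega)}+\|\A(u_j)\|_{H^{-k}(\Omega)}\to0 .
\end{equation}
We call $K$ \emph{rigid} if every approximate solution has a subsequence converging in $L^2$ to one of the states. A rigid set has only constant exact solutions.

For $\A=\curl$, two and three states are rigid, see \cite{BJ} and \cite[Chapter 2]{DMU}. Four states can fail to be rigid because of Tartar's $T_4$ configuration, although their exact solutions are constant \cite{CK}, and five states can have non-constant exact solutions \cite{KIRK,FS}. For $2\times2$ matrices, D. Faraco and L. Sz\'ekelyhidi \cite{FSZ} proved that laminates detect every loss of compactness. For other operators the first obstruction is a $T_3$ configuration, as was found in \cite{BFJK} for linear elasticity and in \cite{GN} for the divergence. The three-state problem for the divergence was analysed in \cite{PP,PS}.

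For general operators much less is known. G. De Philippis, L. Palmieri and F. Rindler \cite{PPR} proved that two states are always rigid. M. Sorella and R. Tione \cite{ST} found an operator and four states with a non-constant exact solution. Their example, like those of \cite{KIRK,FS}, is built on $T_N$ configurations, hence on laminates. This leaves two questions: which triples are rigid for a general operator, and how many states are needed before laminates no longer decide rigidity? We answer both.

\begin{theorem}\label{three}
Let $\A$ be any homogeneous operator, let $\Omega$ be a bounded connected Lipschitz open set, and let $K$ be as in \eqref{states} with $s=3$. Consider the condition
\begin{equation}\label{T}\tag{T}
\text{whenever } \{i,j,l\}=\{1,2,3\}, \text{ there is } b_i\in[a_j,a_l] \text{ with } a_i-b_i\in\Lambda_\A .
\end{equation}
\begin{enumerate}[\rm(a)]
\item If \eqref{T} fails, then $K$ is rigid. More precisely, there is $C=C(\A,K,\Omega)$ such that, for all $u\in L^2(\Omega,\R^n)$,
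\[
\min_{i}\|u-a_i\|_{L^2(\Omega)}\le C\big(\|\dist(u,K)\|_{L^2(\Omega)}+\|\A(u)\|_{H^{-k}(\Omega)}\big).
\]
\item If \eqref{T} holds, then $K$ supports a non-trivial laminate and is not rigid.
\end{enumerate}
\end{theorem}

Condition \eqref{T} says that $K$ is a $T_3$ configuration whose inner triangle may be reduced to a point. There is no assumption on the order or on the rank of $\A$. In particular, for every operator, a set of at most three states without non-trivial laminates is rigid. With one more state this fails, and it fails even for exact solutions.

\begin{theorem}\label{four}
There are a homogeneous operator $\A$ of constant rank, acting on maps $\R^3\to\R^3$, and a set $K\subset\R^3$ of four states such that:
\begin{enumerate}[\rm(a)]
\item every laminate supported on $K$ is a Dirac mass;
\item for every non-empty bounded open $\Omega\subset\R^3$ there is $u\in L^\infty(\R^3,\R^3)$, constant outside $\Omega$, with $\A(u)=0$ in $\R^3$ and $u\in K$ a.e. in $\Omega$, which takes each of the four values on a set of positive measure.
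\end{enumerate}
\end{theorem}

By (a), the set $K$ satisfies \eqref{states}, contains no $T_3$ or $T_4$ configuration, and equals its own $\Lambda_\A$-convex hull. Thus Theorem \ref{four} yields the flexibility statement of \cite{ST} for a set to which the $T_N$ method cannot be applied. The proof needs no computer. On the other hand, our operator lives on $\R^3$ rather than on $\R^2$, and its order is not explicit. That laminates do not exhaust $\A$-free oscillations in general is known from V. \v Sver\'ak's example \cite{SV}, see also \cite[Section 4.7]{DMU}. Theorems \ref{three} and \ref{four} show that \emph{four is the least number of states for which a set without non-trivial laminates can be flexible}, both for exact and for approximate solutions.

Theorem \ref{three}(a) comes from a strong maximum principle. A closed convex cone $\C\subset\R^n$ will be called \emph{admissible} if $\C\cap(-\C)=\{0\}$ and $\C\cap\Lambda_\A=\{0\}$.

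\begin{theorem}\label{harnack}
Let $\A$ be any homogeneous operator and let $\C$ be admissible. There are $\eps,C>0$ with the following property. If $\Omega$ is open and connected and $u\not\equiv0$ is a $\C$-valued Radon measure on $\Omega$ with $\A(u)=0$, then $u$ is absolutely continuous and
\[
\Big(\fint_Q|u|^{1+\eps}\Big)^{\frac1{1+\eps}}\le C\Big(\fint_Q|u|^{-\eps}\Big)^{-\frac1\eps}
\]
for every cube $Q$ with $20\sqrt m\,Q\subset\Omega$. In particular, $u\neq0$ a.e. in $\Omega$.
\end{theorem}

Higher integrability of cone-valued $\A$-free fields was studied in \cite{ADHRS,GRS}. For arbitrary admissible cones and first order operators of constant rank it was proved by L. Gennaioli and F. Rindler \cite[Theorem 1.7]{GR}. What matters here is the lower bound, that is, the negative exponent on the right. Its model is the theory of adjoint solutions to second order equations in non-divergence form \cite{BAU,FAS}. For unique continuation through $A_\infty$ weights in differential inclusions for the gradient, see \cite{DGT}.

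By Theorem \ref{three}, three states can have non-constant exact solutions only under \eqref{T}. We do not study exact solutions in that case. Our results also suggest the following questions.

\begin{OQ}
If $\A$ has order one, is every set of four states without non-trivial laminates rigid?
\end{OQ}

\begin{OQ}
Under \eqref{T}, do all weak limits of approximate solutions take values in the $\Lambda_\A$-convex hull of $K$? For the divergence in dimension three, the quasiconvex hull is computed in \cite{PS}.
\end{OQ}

We now describe the proofs. If \eqref{T} fails at $a_1$, then $K-a_1$ lies in an admissible cone. For fields with values in such a cone, a barrier of Hopf type gives a doubling inequality, and an entropy estimate excludes concentration. Together they forbid balls in which the other two phases have a small but positive proportion. Since this proportion depends continuously on the ball, $a_1$ cannot coexist with the other states. For Theorem \ref{four} we borrow from \cite{ST} the idea of fixing the states first and designing the operator afterwards. We prescribe a cone of directions for which explicit functions rule out all laminates. Inside it we find an $\A$-free periodic field that violates Jensen's inequality for one of these functions. The main difficulty is to cut this field off without leaving the set in which the iteration takes place. We do so by surrounding it with thin protective layers.

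Sections \ref{not} and \ref{prel} contain notation and preliminaries. Theorem \ref{harnack} is proved in Section \ref{sec:harnack}, Theorem \ref{three} in Section \ref{sec:three}, and Theorem \ref{four} in Section \ref{sec:four}. The Appendix contains the form of convex integration that we use.

\section{Notation}\label{not}

$B_r$ is the open ball of radius $r$ centred at $0$. If $B$ is a ball or a cube, $\kappa B$ is its concentric dilate. $|E|$ is the Lebesgue measure of $E$, $\co(E)$ is its convex hull, $[a,b]=\co(\{a,b\})$, and $t_+=\max\{t,0\}$. The barycentre of a probability measure $\nu$ is $\bar\nu$. A vector measure is $\C$-valued if its polar lies in $\C$ a.e. with respect to its total variation. For $f=(f_\alpha)_{|\alpha|=k}$ we write $\dv^kf\doteq\sum_{|\alpha|=k}\partial^\alpha f_\alpha$. The constants $c,C>0$ may change from line to line.

\section{Preliminaries on linear operators}\label{prel}

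A homogeneous operator of order $k\ge1$, its symbol and its wave cone are
\begin{equation}\label{LAMBDA}
\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad
\mathbb A(\xi)=\sum_{|\alpha|=k}\xi^\alpha A_\alpha,\qquad
\Lambda_\A=\bigcup_{\xi\in\R^m\setminus\{0\}}\Ker\mathbb A(\xi),
\end{equation}
where $A_\alpha\in\R^{N\times n}$. The cone $\Lambda_\A$ is closed and symmetric, and contains $0$. We say that $\A$ has \emph{constant rank} if the rank of $\mathbb A(\xi)$ is the same for all $\xi\ne0$.

\begin{definition}
A continuous $f:\R^n\to\R$ is \emph{$\Lambda_\A$-convex} if it is convex on every line with direction in $\Lambda_\A$. A compactly supported probability measure $\nu$ is a \emph{laminate} if $f(\bar\nu)\le\int f\,d\nu$ for all such $f$. It is \emph{non-trivial} if it is not a Dirac mass.
\end{definition}

For bounded $\Omega$, we take $H^{-k}(\Omega)$ to be the dual of $H^k_0(\Omega)$ with the norm $\|D^k\varphi\|_{L^2}$. For $w\in L^2(\Omega,\R^n)$, the Riesz representation theorem gives $f$ with
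\begin{equation}\label{riesz}
\A(w)=\dv^kf,\qquad \|f\|_{L^2(\Omega)}\le C\|\A(w)\|_{H^{-k}(\Omega)}\le C\|w\|_{L^2(\Omega)} .
\end{equation}

\begin{lemma}\label{wave}
Let $\xi\ne0$ and $c\in\Ker\mathbb A(\xi)$. Let $h\in L^\infty(\R)$ be periodic with mean zero, and let $E\subset\Omega$ be measurable. Then $v_j(x)\doteq\chi_E(x)h(j\xi\cdot x)c$ satisfies $v_j\rightharpoonup0$ in $L^2$ and $\A(v_j)\to0$ in $H^{-k}(\Omega)$.
\end{lemma}

\begin{proof}
The weak convergence is standard. By \eqref{riesz} and approximation in $L^2$, we may replace $\chi_E$ with $\varphi\in C_c^\infty(\Omega)$. As $h(j\xi\cdot x)c$ is $\A$-free, $\A(v_j)$ is then a sum of derivatives of order less than $k$ of sequences that converge weakly to zero in $L^2$. The claim follows from Rellich's theorem.
\end{proof}

\section{A Harnack inequality for fields with values in a cone}\label{sec:harnack}

In this section $\A$ and an admissible cone $\C\ne\{0\}$ are fixed, and all constants may depend on them. Since $\C\cap(-\C)=\{0\}$, there is a linear functional $\ell$ with $|v|\le\ell(v)$ on $\C$. The base $\Sigma\doteq\C\cap\{\ell=1\}$ is compact and convex, and $\mathbb A(\xi)e\ne0$ for all $e\in\Sigma$ and $\xi\ne0$. We allow a right hand side in the equation, because Section \ref{sec:three} requires it.

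\subsection{Doubling}

The barrier in the next proof is a higher order, vector valued version of the one used for adjoint solutions in \cite{FAS}.

\begin{lemma}\label{doubling}
Let $u$ be a $\C$-valued Radon measure on $B_4$ with $\A(u)=\dv^kf$, $f\in L^1(B_4)$. Then
\[
|u|(B_2)\le C\big(|u|(B_1)+\|f\|_{L^1(B_4)}\big).
\]
\end{lemma}

\begin{proof}
For $|\xi|=1$, the set $\mathbb A(\xi)\Sigma$ is compact, convex and does not contain $0$. Hence there is $\eta\in\R^N$ with $\eta\cdot\mathbb A(\xi)e\ge2$ on $\Sigma$, and the same $\eta$ gives the bound $1$ for nearby $\xi$. By a partition of unity we find $\eta\in C^\infty(\R^m,\R^N)$ with
\[
\eta(x)\cdot\mathbb A(x)v\ge|v|\qquad\text{for } v\in\C,\ 1\le|x|\le3 .
\]
Let $d(x)\doteq(9-|x|^2)_+$ and $\Phi\doteq d^q\eta$, with $q>k$ a large integer. Then $\Phi\in C^k_c(B_4)$ and, for $|\alpha|=k$,
\[
(-1)^k\partial^\alpha\Phi=d^{q-k}\big(2^kq^kx^\alpha\eta+O(q^{k-1})\big).
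\]
We can therefore fix $q$ so that $\A^*\Phi\doteq(-1)^k\sum_\alpha A_\alpha^T\partial^\alpha\Phi$ satisfies
\[
\A^*\Phi(x)\cdot v\ge d(x)^{q-k}|v|\qquad\text{for } v\in\C,\ |x|\ge1 .
\]
Testing the equation with $\Phi$ gives $\int\A^*\Phi\cdot du\le C\|f\|_{L^1}$. The left hand side is at least $|u|(B_2\setminus B_1)-C|u|(B_1)$.
\end{proof}

\subsection{Absence of concentration}

For first order operators of constant rank, a stronger form of the next lemma with $f=0$ is proved in \cite{GR} by means of convex functions and the heat flow. We need arbitrary operators, and use the Poisson semigroup instead.

\begin{lemma}\label{entropy}
Let $u$ be a $\C$-valued Radon measure on $B_2$ with $\A(u)=\dv^kf$ and $|u|(B_2)+\|f\|_{L^2(B_2)}\le L$. Then $u$ is absolutely continuous in $B_1$ and
\[
\int_{B_1}|u|\log(1+|u|)\,dx\le C(L).
\]
\end{lemma}

\begin{proof}
Mollification preserves the assumptions on $B_{7/4}$, so it suffices to prove the bound for smooth $u$ and $f$. Constants may now depend on $L$.

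\medskip\noindent\fbox{Step 1: reduction to the torus.}
Take $\varphi\in C_c^\infty(B_{3/2},[0,1])$ with $\varphi=1$ on $B_1$, and fix $e_*\in\Sigma$. We regard $v\doteq\varphi u+e_*$ as a $\C$-valued map on $\T=\R^m/(2\pi\Z)^m$. Writing again $f$ for $\varphi f$, we have
\[
\A(v)=\dv^kf+\sum_{|\alpha|<k}\partial^\alpha g_\alpha,\qquad \|v\|_{L^1}+\|f\|_{L^2}+\sum_\alpha\|g_\alpha\|_{L^1}\le C .
\]
Let $P_t=e^{-t|D|}$ be the Poisson semigroup on $\T$, and set
\[
\rho\doteq\ell(v)\ge1,\qquad v_t\doteq P_tv\in\C,\qquad \rho_t\doteq P_t\rho=\ell(v_t)\ge1 .
\]
Below, $\nabla$ is the gradient in $(x,t)$. Since $\rho_t(x)$ is harmonic, $H(t)\doteq\int_\T\rho_t\log\rho_t$ satisfies $H''(t)=\int_\T|\nabla\rho_t|^2/\rho_t$. For $t\ge1$ we have $|\nabla\rho_t|\le Ce^{-t}$, and $H(\infty)\le C$. Therefore
\[
\int_\T\rho\log\rho=H(\infty)+\int_0^\infty tH''(t)\,dt\le C+\int_0^1\int_\T\frac{|t\nabla\rho_t|^2}{\rho_t}\,dx\,\frac{dt}t .
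\]
As $\rho\ge1+|u|$ on $B_1$, it remains to bound the last integral.

\medskip\noindent\fbox{Step 2: a pointwise estimate.}
Let $\omega$ be smooth and $0$-homogeneous on $\R^m\setminus\{0\}$, and let $\sigma\in\{\frac12,1\}$. By a dyadic decomposition in frequency, the inverse Fourier transform of $\omega(\xi)|\xi|^\sigma e^{-|\xi|/2}$ is bounded by $C(1+|x|)^{-m-\sigma}$. For $\sigma=1$ this is the size of the Poisson kernel. By Poisson summation, the multiplier $T^{\sigma,\omega}_t$ on $\T$ with symbol $\omega(\xi)(t|\xi|)^\sigma e^{-t|\xi|/2}$ thus satisfies
\begin{equation}\label{kernel}
|T_t^{1,\omega}h|\le CP_{t/2}|h|,\qquad |T_t^{1/2,\omega}h|\le C\,\kappa_t*|h| .
\end{equation}
Here $\kappa_t\ge0$ has integral one and does not depend on $\omega$, while $C$ depends only on finitely many derivatives of $\omega$ on the unit sphere. Each component of $t\nabla P_t$ has symbol $\omega(\xi)t|\xi|e^{-t|\xi|}$ for a suitable $\omega$. Hence \eqref{kernel} gives
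\begin{equation}\label{grad}
|t\nabla\rho_t|\le C\rho_t .
\end{equation}

For $e\in\Sigma$, the row vector $n_e(\xi)\doteq(\mathbb A(\xi)e)^T/|\mathbb A(\xi)e|^2$ is homogeneous of degree $-k$, and it is smooth on the sphere uniformly in $e$. For $\xi\neq0$, the equation gives
\[
\hat\rho=n_e\mathbb A(\xi)(e\hat\rho-\hat v)+\sum_{|\alpha|=k}\xi^\alpha n_e\hat f_\alpha+\sum_{|\alpha|<k}i^{|\alpha|-k}\xi^\alpha n_e\hat g_\alpha .
\]
We apply $t\nabla P_t$ and use \eqref{kernel}. For all $e\in\Sigma$, with $C$ independent of $e$,
\begin{equation}\label{pointwise}
|t\nabla\rho_t|\le C\Big(P_{t/2}|v_{t/2}-e\rho_{t/2}|+\kappa_t*|F_t|+t^{1/2}\kappa_t*G_t\Big),
\end{equation}
where
\[
F_t\doteq(t|D|)^{1/2}P_{t/2}f,\qquad G_t\doteq\sum_{|\alpha|<k}\big|P_{t/2}|D|^{\frac12+|\alpha|-k}g_\alpha\big| .
\]
Negative powers of $|D|$ are taken to annihilate constants. They are bounded on $L^1(\T)$, so $\|G_t\|_{L^1}\le C$. By Plancherel's theorem, $\int_0^\infty\|F_t\|^2_{L^2}\frac{dt}t\le\|f\|_{L^2}^2\le C$.

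\medskip\noindent\fbox{Step 3: choice of $e$.}
At the point $(x,t)$ we use \eqref{pointwise} with $e=v_t(x)/\rho_t(x)$. By the Cauchy--Schwarz inequality, at this point
\[
\big(P_{t/2}|v_{t/2}-e\rho_{t/2}|\big)^2\le\rho_t\,P_{t/2}\Big(\frac{|v_{t/2}-e\rho_{t/2}|^2}{\rho_{t/2}}\Big)=\rho_tD_t,\qquad
D_t\doteq P_{t/2}\Big(\frac{|v_{t/2}|^2}{\rho_{t/2}}\Big)-\frac{|v_t|^2}{\rho_t}.
\]
Let $W(t)\doteq\int_\T|v_t|^2/\rho_t$, so that $0\le W\le\|\rho\|_{L^1}$ and $\int_\T D_t=W(t/2)-W(t)$. For every $\delta\in(0,1)$,
\[
\int_\delta^1\int_\T D_t\,dx\,\frac{dt}t=\int_{\delta/2}^\delta W\,\frac{dt}t-\int_{1/2}^1W\,\frac{dt}t\le\|\rho\|_{L^1}\log2 .
\]
Finally, multiply \eqref{pointwise} by $|t\nabla\rho_t|/\rho_t$. We use Young's inequality and $\rho_t\ge1$ on the first two terms, and \eqref{grad} on the third, to get
\[
\frac{|t\nabla\rho_t|^2}{\rho_t}\le C\big(D_t+(\kappa_t*|F_t|)^2+t^{1/2}\kappa_t*G_t\big).
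\]
Each of the three terms has bounded integral on $\T\times(0,1)$ with respect to $dx\,dt/t$.
\end{proof}

\subsection{Proof of Theorem \ref{harnack}}

Let $\mu\doteq|u|$. By Lemma \ref{doubling} and scaling, $\mu(2B)\le C\mu(B)$ whenever $4B\subset\Omega$. Since $\Omega$ is connected and $u\not\equiv0$, every ball has positive measure. For $4B\subset\Omega$, we normalize $u$ so that $\mu(B)=|B|$ and apply Lemma \ref{entropy}. We find that $u$ is absolutely continuous and that $\fint_B|u|\log(1+|u|)\le C$.

Fix $Q$ as in the statement. By the two previous facts there are $D\ge1$ and $\gamma\in(0,\frac14)$, depending only on $\A$ and $\C$, such that for every dyadic subcube $Q'$ of $Q$:
\begin{itemize}
\item $\mu(Q')\le D\mu(Q'')$ and $|Q'|\le D|Q''|$ for each child $Q''$ of $Q'$;
\item if $E\subset Q'$ and $|E|\le\gamma|Q'|$, then $\mu(E)\le\frac12\mu(Q')$.
\end{itemize}
The rest is the classical argument of \cite{CF}. Normalize so that $\mu(Q)=|Q|=1$, and let $(\sigma,\tau)$ be either $(dx,\mu)$ or $(\mu,dx)$. In both cases, for $E\subset Q'$,
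\[
\sigma(E)\le\gamma\sigma(Q')\quad\Rightarrow\quad\tau(E)\le(1-\gamma)\tau(Q');
\]
in the second case this follows by passing to $Q'\setminus E$. Let $R\doteq D/\gamma$, and let $E_j$, $j\geq0$, be the union of the maximal dyadic subcubes with $\tau(Q')>R^j\sigma(Q')$. Each such cube satisfies $\tau(Q')\le DR^j\sigma(Q')$, so
\[
\sigma(E_{j+1}\cap Q')\le R^{-j-1}\tau(Q')\le\gamma\sigma(Q').
\]
Hence $\tau(E_j)\le(1-\gamma)^j$. By Lebesgue's differentiation theorem, the two choices of $(\sigma,\tau)$ give
\[
\mu(Q\cap\{|u|>R^j\})\le(1-\gamma)^j,\qquad |Q\cap\{|u|<R^{-j}\}|\le(1-\gamma)^j .
\]
If $R^\eps(1-\gamma)<1$, then $\int_Q|u|^{1+\eps}+\int_Q|u|^{-\eps}\le C$. \qed

\begin{remark}
The condition $\C\cap\Lambda_\A=\{0\}$ is necessary. If $0\ne c\in\C\cap\Ker\mathbb A(\xi)$, then $h(\xi\cdot x)c$ is $\A$-free and $\C$-valued for every bounded $h\ge0$.
\end{remark}

\section{The three-state problem}\label{sec:three}

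Throughout this section $\Omega$ is bounded, connected and Lipschitz.

\subsection{Rigidity}

We prove a statement that does not depend on the number of states. The covering argument at the end is similar to the one in \cite{DLS}.

\begin{theorem}\label{isolated}
Let $K'\subset\R^n$ be compact and non-empty, and let $a\in\R^n$ satisfy $(\co(K')-a)\cap\Lambda_\A=\emptyset$. There is $C>0$ such that, for all $u\in L^2(\Omega,\R^n)$,
\[
\min\big\{\|u-a\|_{L^2},\|\dist(u,K')\|_{L^2}\big\}\le C\big(\|\dist(u,K'\cup\{a\})\|_{L^2}+\|\A(u)\|_{H^{-k}}\big).
\]
\end{theorem}

\begin{proof}
Assume $a=0$. Since $0\in\Lambda_\A$, the set $\co(K')$ has distance $c_0>0$ from the origin, and the cone $\C$ that it generates is admissible. Let $w$ be a measurable nearest point projection of $u$ onto $K'\cup\{0\}$, and let $E\doteq\{w\ne0\}$. By \eqref{riesz}, $\A(w)=\dv^kf$, where $\|f\|_{L^2}$ is bounded by the right hand side of the claimed estimate. It is therefore enough to show that
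\begin{equation}\label{minority}
\min\{|E|,|\Omega\setminus E|\}\le C\|f\|_{L^2}^2 .
\end{equation}

We claim that there is $\lambda\in(0,1)$, depending only on $\A$ and $K'$, such that for every ball $B$ with $4B\subset\Omega$,
\begin{equation}\label{gap}
|E\cap B|=\lambda|B|\quad\Rightarrow\quad\fint_{4B}|f|^2>\lambda^2 .
\end{equation}
By scaling let $B=B_1$, and suppose that the implication fails. The field $v\doteq w/\lambda$ is $\C$-valued, and $\A(v)=\dv^k(f/\lambda)$. Moreover $\|v\|_{L^1(B_1)}+\|f/\lambda\|_{L^2(B_4)}\le C$, with $C$ independent of $\lambda$. Lemma \ref{doubling} gives $\|v\|_{L^1(B_2)}\le C$. Then Lemma \ref{entropy} gives
\[
c_0|B_1|\log(1+c_0/\lambda)\le\int_{B_1}|v|\log(1+|v|)\le C,
\]
which is false for small $\lambda$. This proves the claim.

A bounded connected Lipschitz set is a John domain. That is, there are $x_0\in\Omega$ and $c>0$ such that each $x\in\Omega$ is joined to $x_0$ by a path along which $\dist(y,\partial\Omega)\ge c|y-x|$. Let $B^y$ be the ball with centre $y$ and radius $\frac14\dist(y,\partial\Omega)$. We first grow a ball centred at $x$ from radius zero until it equals $B^x$, and then follow the balls $B^y$ along the path. This gives a continuous family of balls $B$, ending with $B^{x_0}$, each of which satisfies $4B\subset\Omega$ and $x\in CB$.

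Suppose that $|E\cap B^{x_0}|\le\lambda|B^{x_0}|$, and let $x$ be a density point of $E$. By continuity, some ball of the family has $|E\cap B|=\lambda|B|$. By \eqref{gap}, the Hardy--Littlewood maximal function of $|f|^2\chi_\Omega$ is at least $c\lambda^2$ at $x$. The weak $(1,1)$ inequality gives $|E|\le C\|f\|^2_{L^2}$. If instead $|E\cap B^{x_0}|>\lambda|B^{x_0}|$, the same argument applies to the density points of $\Omega\setminus E$. This proves \eqref{minority}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}(a)]
We may assume that \eqref{T} fails for $i=1$. Apply Theorem \ref{isolated} with $a=a_1$ and $K'=\{a_2,a_3\}$. If the minimum is the second term, apply it again with $a=a_2$ and $K'=\{a_3\}$.
\end{proof}

\subsection{Flexibility}

This is the usual $T_3$ construction, compare \cite{GN,PP,PS}.

\begin{proof}[Proof of Theorem \ref{three}(b)]
The states are not collinear, since otherwise \eqref{T} at an extreme state would contradict \eqref{states}. For the same reason each $b_i$ is interior to its side. Let $L_i$ be the line through $a_i$ and $b_i$. In homogeneous barycentric coordinates $[x:y:z]$,
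\[
L_1=\{y=r_1z\},\qquad L_2=\{z=r_2x\},\qquad L_3=\{x=r_3y\},\qquad r_i>0 .
\]
The three lines are concurrent if and only if $r_1r_2r_3=1$. Exchanging two labels inverts this product.

Suppose first that they are not concurrent, so that we may assume $\kappa\doteq(r_1r_2r_3)^{-1}>1$. With $(x,y,z)=(r_1r_3,r_1,1)$, set
\[
p_1\doteq[x:y:z],\qquad p_2\doteq[\kappa x:y:z],\qquad p_3\doteq[\kappa x:\kappa y:z],\qquad p_4\doteq[\kappa x:\kappa y:\kappa z]=p_1 .
\]
Then $p_i\in L_i$, and $p_{i+1}$ lies strictly between $p_i$ and $a_i$. We split $p_4$ into $a_3$ and $p_3$, then $p_3$ into $a_2$ and $p_2$, then $p_2$ into $a_1$ and $p_1$. All three directions are in $\Lambda_\A$, and only a fraction $1/\kappa$ of the mass returns to $p_1$. Iterating, we see that the probability measure on $K$ with barycentre $p_1$ is a laminate.

Start from the constant map $p_1$, and perform each splitting by Lemma \ref{wave}, with a two-valued profile $h$, on the set where the current map equals the point being split. The frequency can be taken as large as we like at each step. We obtain bounded maps $u_j$ that satisfy \eqref{approx} and converge weakly to $p_1\notin K$.

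If the lines meet at a point $p$, translate $a_3$ and $L_3$ slightly in the plane of $K$, transversally to $L_3$. The previous argument applies to the perturbed triple, and $p_1\to p$ as the translation tends to zero. Passing to the limit, with a diagonal argument for the maps, we reach the same conclusions with $p$ in place of $p_1$.
\end{proof}

\begin{remark}
In \cite{ST}, approximate solutions are required to be equibounded and exactly $\A$-free. Part (a) covers such sequences. When $\A$ has constant rank, the finite splittings in the proof of (b) can be realized by such sequences, by \cite[Sections 3 and 4.1]{ST}. So for these operators Theorem \ref{three} holds with either definition.
\end{remark}

\section{The four-state problem}\label{sec:four}

In this section $m=n=3$, and points of the target are written $X=(X_1,X_2,X_3)$. For a parameter $p\in(0,\frac1{100})$, to be fixed in Lemma \ref{chain}, the states are
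\begin{equation}\label{K}
a_1=(1,0,0),\qquad a_2=(0,1,0),\qquad a_3=(-1,-1,0),\qquad a_4=(p,p,1).
\end{equation}
The wave cone will be chosen inside the symmetrization of the open cone
\begin{equation}\label{Delta}
\Delta\doteq\big\{v:\ v_1,v_2>0,\ \ 24v_3<p(v_1+v_2)\big\}\setminus\big\{v:\ v_3=0,\ \ 8v_1v_2\ge v_1^2+v_2^2\big\}.
\end{equation}
This cone is path connected: its parts $\{v_3<0\}$ and $\{v_3>0\}$ are convex, and they are joined through the points $(1,\eta,0)$ with $\eta>0$ small.

\subsection{There are no laminates}

\begin{prop}\label{nolam}
If $\Lambda_\A\subset\Delta\cup(-\Delta)\cup\{0\}$, then every laminate $\nu=\sum_i\theta_i\delta_{a_i}$ is a Dirac mass.
\end{prop}

\begin{proof}
We first show that $\theta_4\in\{0,1\}$. If $\phi,\psi\ge0$ are convex functions on a line, then $(\phi\psi)''\ge2\phi'\psi'$ in the sense of distributions. Hence $(X_1)_+(X_2)_+$ is $\Lambda_\A$-convex. So is
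\[
G(X)\doteq(X_3)_+\big((p-X_1)_++(p-X_2)_+\big)+\frac p{12}\big((X_1-p)^2+(X_2-p)^2\big).
\]
Indeed, in a direction $v\in\Delta$ the second derivative of the first term is at least $-2(v_3)_+(v_1+v_2)\ge-\frac p6(v_1^2+v_2^2)$, and that of the second term is $\frac p6(v_1^2+v_2^2)$. On $K$ we have $G\le\frac p4(1-X_3)$. Thus
\[
h(X)\doteq(X_1)_+(X_2)_+-p^2X_3+2p\Big(G(X)-\frac p4(1-X_3)\Big)
\]
is $\Lambda_\A$-convex, and $h\le0$ on $K$. Since $(X_1)_+(X_2)_+\ge p^2-p(p-X_1)_+-p(p-X_2)_+$, we also have
\[
h(X)\ge\frac{p^2}2(1-X_3)\qquad\text{if } X_3\ge\frac12 .
\]
Define $f\doteq\max\{h,p^2X_3/16\}$ on $\{X_3\le\frac34\}$ and $f\doteq h$ on $\{X_3\ge\frac34\}$. The two expressions agree for $\frac12\le X_3\le\frac78$, so $f$ is $\Lambda_\A$-convex. It satisfies $f\le0$ on $K$ and $f>0$ on $\{0<X_3<1\}$. The third coordinate of $\bar\nu$ is $\theta_4$, so Jensen's inequality gives $\theta_4\in\{0,1\}$.

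Assume now $\theta_4=0$, and put $S\doteq\theta_3(\theta_1+\theta_2)$. Jensen's inequality for $(X_1)_+(X_2)_+$ gives $\min\{\theta_1,\theta_2\}\le\theta_3$, whence $\theta_1\theta_2\le S$. The quadratic form $X_1^2+X_2^2-8X_1X_2$ is positive at the non-zero points of $\Lambda_\A\cap\{X_3=0\}$. As $\Lambda_\A$ is closed, $q\doteq X_1^2+X_2^2-8X_1X_2+LX_3^2$ is non-negative on $\Lambda_\A$ for large $L$, hence $\Lambda_\A$-convex. Therefore
\[
0\le\int q\,d\nu-q(\bar\nu)=\sum_{i<j}\theta_i\theta_j\,q(a_i-a_j)=10\,\theta_1\theta_2-11S\le-S .
\]
Thus $S=\theta_1\theta_2=0$, and $\nu$ is a Dirac mass.
\end{proof}

\subsection{The operator}

The function $(X_1)_+(X_2)_+$ is the one that we are going to defeat. As in \cite{SV}, this is done by superposing waves in several directions.

\begin{lemma}\label{trig}
There are functions $F_1,F_2$ on $\R^3$, each a finite linear combination of functions $\cos(\xi\cdot x)$ with $\xi\in\Z^3\setminus\{0\}$, such that no frequency of $F_1$ is parallel to a frequency of $F_2$, and $\min\{F_1,F_2\}\le-4$ everywhere.
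\end{lemma}

\begin{proof}
Let $\alpha(t)\doteq-\cos t-\frac14\cos2t$, so that $\max\alpha=\frac34$ and $\alpha(0)=-\frac54$. Then $I\doteq\{\alpha\ge-\frac34\}$ is a closed, symmetric, proper subset of the circle. By approximation, there is an even trigonometric polynomial $\beta$ with mean zero that is positive on $I$. Set
\[
F_1(x)\doteq\alpha(x_1)+\alpha(x_2),\qquad F_2(x)\doteq-\beta(x_1)\beta(x_2).
\]
The frequencies of $F_1$ lie on the coordinate axes, and those of $F_2$ do not. If $F_1(x)\ge0$, then $x_1,x_2\in I$, so $F_2(x)<0$. By periodicity $\min\{F_1,F_2\}$ has a negative maximum, and it suffices to multiply both functions by a large constant.
\end{proof}

Fix $F_1,F_2$ and $M\doteq1+\max_i\|F_i\|_\infty$. These do not depend on $p$. Define the compact set
\[
\V\doteq\big\{V:\ |V_1|,|V_2|\le M,\ \ \min\{V_1,V_2\}\le-3,\ \ |V_3|\le p^2/2\big\}.
\]
The directions in which we shall laminate lie in the following four boxes, all contained in $\Delta$:
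\begin{align*}
D_1&\doteq[\tfrac12,2]\times[\tfrac p2,1]\times[-2p^2,-\tfrac{p^2}3], &
D_2&\doteq[\tfrac p2,1]\times[\tfrac12,2]\times[-2p^2,-\tfrac{p^2}3],\\
D_3&\doteq[1,2]^2\times[\tfrac{p^2}3,2p^2], &
D_4&\doteq[\tfrac p2,2p]^2\times[-1,-\tfrac12].
\end{align*}

\begin{prop}\label{operator}
There is a homogeneous polynomial map $\mathbb B:\R^3\to\R^3$ of even degree $k\ge2$ such that $\mathbb B(\xi)\in\Delta$ for all $\xi\ne0$, and:
\begin{enumerate}[\rm(i)]
\item the interior of $\bigcup_{\xi\ne0}\R\,\mathbb B(\xi)$ contains $D_1\cup\dots\cup D_4$;
\item for each $c\in D_3$ there are linearly independent $\xi^1,\xi^2,\xi^3$ with $\mathbb B(\xi^i)=c$;
\item if $\B$ is the operator with symbol $\mathbb B$, acting on scalar functions, there is a trigonometric polynomial $W$ with $\B(W)\in\V$ everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
The functional $\ell(v)\doteq v_1+v_2-v_3$ is positive on $\Delta$. The section $\Delta'\doteq\Delta\cap\{\ell=1\}$ is an open and path connected subset of a plane. The radial projection of $D_i$ onto it is compact and convex, so it lies in the interior of a compact convex set $E_i\subset\Delta'$.

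In $\R\mathbb P^2$ choose six disjoint closed discs that avoid the directions of the frequencies of $F_1$ and $F_2$. We take three of them to be small discs around three independent directions. For small $\eta>0$, there is a continuous map $b:\R\mathbb P^2\to\Delta'$ such that:
\begin{itemize}
\item $b$ maps each of these three discs homeomorphically onto $E_3$, and the other three homeomorphically onto $E_1$, $E_2$, $E_4$;
\item $b=(1-\eta,\eta,0)$ at the frequencies of $F_1$, and $b=(\eta,1-\eta,0)$ at those of $F_2$.
\end{itemize}
To construct it, extend the prescribed values to disjoint neighbourhoods of the discs and of the points, by contracting $E_i$ to a point and then following a path in $\Delta'$ to a fixed base point. Set $b$ equal to the base point elsewhere.

We view $b$ as an even function on the unit sphere, and approximate it uniformly by an even polynomial. Multiplying monomials by powers of $|\xi|^2$, we may take this to be a homogeneous polynomial $\mathbb B$ of even degree $k\ge2$. If the error $\eta'$ is small, then $\mathbb B(\xi)\in\Delta$ for $\xi\ne0$. Moreover, by the homotopy invariance of the degree, the image of each disc under $\mathbb B/\ell(\mathbb B)$ contains a neighbourhood of the projection of the corresponding $D_i$. This gives (i) and, after rescaling the frequencies, (ii).

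Finally, let $W$ be obtained from $F_1+F_2$ by replacing each $\cos(\xi\cdot x)$ with $(-1)^{k/2}|\xi|^{-k}\cos(\xi\cdot x)$. Then $\B(W)$ is obtained by replacing it with $\cos(\xi\cdot x)\mathbb B(\xi/|\xi|)$. Hence $|\B(W)-(F_1,F_2,0)|\le C(\eta+\eta')$, with $C$ depending only on $F_1$ and $F_2$. This gives (iii) if $\eta$ and $\eta'$ are small.
\end{proof}

We define $\A$ through its symbol,
\begin{equation}\label{A}
\mathbb A(\xi)v\doteq\mathbb B(\xi)\times v .
\end{equation}
Since $\mathbb B(\xi)\ne0$ for $\xi\ne0$, we have $\Ker\mathbb A(\xi)=\R\,\mathbb B(\xi)$. So $\A$ has constant rank $2$, $\A\circ\B=0$, and $\Lambda_\A$ is the cone in (i). Proposition \ref{nolam} now proves Theorem \ref{four}(a).

\subsection{An open set for the iteration}

Let $\bar X\doteq(2p,2p,p^2)$, and let $O$ be the open ball with centre $\bar X$ and radius $p^2/2$. It lies in the interior of $\co(K)$. A \emph{chain} starting at $X\in O$ is a finite sequence $X=Z_0,Z_1,\dots,Z_J$, $J\ge0$, with
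\[
Z_{j}=(1-t_j)Z_{j-1}+t_ja_{i_j},\qquad t_j\in(0,1),\qquad a_{i_j}-Z_{j-1}\in\operatorname{int}\Lambda_\A .
\]
Its \emph{weight} is $\prod_j(1-t_j)$. Let $\U$ be the set of endpoints of all chains. It is bounded and contains $O$. It is open, because the conditions on a chain persist when $X$ is perturbed and the $t_j$ are kept fixed. For each step of a chain, $\U$ contains the segment $[Z_{j-1},a_{i_j}]$ without its endpoint $a_{i_j}$.

The next lemma says that $\U$ contains the values of the oscillation $p\B(W)$ around any $X\in O$. It also contains those of the damped oscillation $\tau p\B(W)$, provided that we first move $X$ towards $a_3$. Set
\[
\mathcal P\doteq\big([-12p,\tfrac p4]\times\{1\}\big)\cup\big([-12p,-3p]\times[0,1]\big)\cup\big([-12p,0]\times\{0\}\big).
\]

\begin{lemma}\label{chain}
If $p$ is small enough, depending only on $M$, the following holds. For all $X\in O$, $V\in\V$ and $(\psi,\tau)\in\mathcal P$, the point
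\[
Y\doteq X+\psi(X-a_3)+\tau pV
\]
is the endpoint of a chain that starts at $X$ and has weight at most $1-\tau p$.
\end{lemma}

\begin{proof}
The constants in $O(\cdot)$ depend only on $M$. The barycentric coordinates with respect to $K$ are given by $\theta_4=X_3$ and
\begin{gather*}
3\theta_1=1+2X_1-X_2-(1+p)X_3,\qquad 3\theta_2=1+2X_2-X_1-(1+p)X_3,\\
3\theta_3=1-X_1-X_2-(1-2p)X_3 .
\end{gather*}
For $X\in O$ we have $\theta_i(X)=\frac13+O(p)$ for $i\le3$, and $\frac12p^2<X_3<\frac32p^2$. The ratios $r_i\doteq\theta_i(Y)/\theta_i(X)$ are thus
\begin{align*}
r_1&=1+\psi+\tau p\big(2V_1-V_2+O(p)\big), & r_3&=1+\psi-\psi/\theta_3(X)-\tau p\big(V_1+V_2+O(p)\big),\\
r_2&=1+\psi+\tau p\big(2V_2-V_1+O(p)\big), & r_4&=1+\psi+\tau pV_3/X_3 .
\end{align*}
Note that $|V_3/X_3|\le1$, that $r_i=1+O(p)$, and that $\psi\le\tau p/4$ on $\mathcal P$.

By symmetry we may assume $r_2\le r_1$. If $\tau>0$, this forces $V_2\le V_1+O(p)$. Consequently $V_2\le-3+O(p)$ and $2V_2-V_1\le-3+O(p)$. For all $\tau\in[0,1]$ we obtain
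\[
r_2\le1+\psi-2\tau p\le\min\{r_4,1-\tau p\},\qquad r_3-r_2\ge-4\psi_++8\tau p\ge0 .
\]
So $\lambda\doteq r_2$ is the smallest of the four ratios, and
\[
Y=\lambda X+\mu_4a_4+\mu_3a_3+\mu_1a_1,\qquad \mu_i\doteq(r_i-\lambda)\theta_i(X)\ge0,
\]
is a convex combination. Consider the sequence
\[
X,\qquad Z_1\doteq\frac{\lambda X+\mu_4a_4}{\lambda+\mu_4},\qquad Z_2\doteq\frac{\lambda X+\mu_4a_4+\mu_3a_3}{\lambda+\mu_4+\mu_3},\qquad Y,
\]
where steps with $\mu_i=0$ are omitted. Its weight is $\lambda$. By Proposition \ref{operator}(i), it is a chain if each of its steps is parallel to a vector of $D_1\cup\dots\cup D_4$.

For the first step, $X-a_4\in D_4$. The first two coordinates of $Z_1$ lie in $[p,3p]$, and the third is $r_4X_3/(\lambda+\mu_4)=X_3(1+O(p))$. Hence $Z_1-a_3\in D_3$. The last step is parallel to $a_1-Y$, and it is present only if $r_1>r_2$, which requires $\tau>0$. In that case either $\tau=1$ and $\psi\le p/4$, or $\psi\le-3p$. Either way,
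\[
Y_2\le2p+\psi-3\tau p+O(p^2)\le-p/2 .
\]
Since $Y_1,Y_2=O(p)$ and $Y_3=X_3(1+O(p))$, we conclude that $a_1-Y\in D_1$.
\end{proof}

From now on $p$ is fixed so that Lemma \ref{chain} holds, and $\B$, $W$, $\A$ are those given for this $p$ by Proposition \ref{operator} and \eqref{A}.

\subsection{Proof of Theorem \ref{four}(b)}

Let $Q\doteq(0,1)^3$ and $g\doteq\dist(\cdot,K)$. For $X\in\U$ define
\begin{equation}\label{env}
\tilde g(X)\doteq\inf\Big\{\int_Qg(X+\B(w))\,dx:\ w\in C_c^\infty(Q),\ \ X+\B(w)\in\U\text{ everywhere}\Big\}.
\end{equation}
The properties of $\tilde g$ that we use are collected in Lemma \ref{envelope}. We are going to show that $S\doteq\sup_\U\tilde g$ vanishes.

Consider a step $Z_j=(1-t_j)Z_{j-1}+t_ja$ of a chain. The function $\tilde g$ is convex on $[Z_{j-1},a]\setminus\{a\}$, and it tends to $0$ at $a$ because $0\le\tilde g\le g$. Hence $\tilde g(Z_j)\le(1-t_j)\tilde g(Z_{j-1})$. It follows that
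\begin{equation}\label{weight}
\tilde g(Y)\le\lambda\,\tilde g(X)\quad\text{if a chain of weight $\lambda$ joins $X$ to $Y$.}
\end{equation}
In particular $S=\sup_O\tilde g$.

\medskip\noindent\fbox{Step 1: the protective layers.}
Fix $X\in O$, and let $c\doteq X-a_3\in D_3$. Let $\xi^1,\xi^2,\xi^3$ be given by Proposition \ref{operator}(ii). Choose $\delta\in(0,p/12)$ such that $X+\psi c\in O$ for $0\le\psi\le3\delta$. Take smooth $1$-periodic functions $f,\chi,H$ and an open interval $I$ of length less than $\frac1{100}$, such that:
\begin{itemize}
\item $f$ has mean zero, $-4p\le f\le\delta$, $f=-4p$ on $I$, and $H^{(k)}=f$;
\item $0\le\chi\le1$, $\chi=1$ outside $I+\Z$, and $\chi=0$ near the midpoint $t_0$ of $I$.
\end{itemize}
Let $\varphi\in C^\infty_c(Q,[0,1])$ be equal to $1$ on a closed cube $Q_0$ with $|Q_0|\ge\frac9{10}$.

The planes $\{j\xi^i\cdot x\in t_0+\Z\}$ cut $\R^3$ into parallelepipeds of diameter $O(1/j)$. Define $\tau_j(x)\doteq\prod_i\chi(j\xi^i\cdot x)$ on the parallelepipeds contained in $Q_0$, and $\tau_j\doteq0$ elsewhere. Then $\tau_j\in C_c^\infty(Q)$, and $|\{\tau_j=1\}|\ge\frac12$ for large $j$. Set also
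\[
\psi_j(x)\doteq\varphi(x)\sum_{i=1}^3f(j\xi^i\cdot x)\in[-12p,3\delta].
\]
Where $0<\tau_j<1$, we have $\varphi=1$ and $j\xi^i\cdot x\in I+\Z$ for some $i$, so that $\psi_j\le-4p+2\delta\le-3p$. Thus at every point
\begin{equation}\label{param}
(\psi_j,\tau_j)\in\mathcal P\cup\big([0,3\delta]\times\{0\}\big).
\end{equation}

\medskip\noindent\fbox{Step 2: the oscillation.}
Define
\[
w_{j,l}(x)\doteq j^{-k}\varphi(x)\sum_{i=1}^3H(j\xi^i\cdot x)+l^{-k}p\,\tau_j(x)W(lx)\in C_c^\infty(Q).
\]
With $V\doteq\B(W)$, the Leibniz rule gives, uniformly in $x$,
\[
X+\B(w_{j,l})(x)=X+\psi_j(x)c+\tau_j(x)pV(lx)+O(1/j)+O_j(1/l).
\]
By \eqref{param}, Lemma \ref{chain} and the choice of $\delta$, the main term lies in a compact subset of $\U$ that does not depend on $j$ or $l$. On $\{\tau_j=1\}$ it lies in the compact set
\[
\{X+\psi c+pV':\ -12p\le\psi\le p/4,\ V'\in\V\},
\]
on which $\tilde g\le(1-p)S$ by Lemma \ref{chain} and \eqref{weight}.

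Let $\eps>0$, and take first $j$ and then $l$ large. Then $X+\B(w_{j,l})\in\U$ everywhere. By upper semicontinuity, $\tilde g(X+\B(w_{j,l}))\le(1-p)S+\eps$ on $\{\tau_j=1\}$. Lemma \ref{envelope}(iii) yields
\[
\tilde g(X)\le\int_Q\tilde g(X+\B(w_{j,l}))\,dx\le\Big(1-\frac p2\Big)S+\eps .
\]
As $X\in O$ and $\eps$ are arbitrary, $S\le(1-p/2)S$. Hence $S=0$.

\medskip\noindent\fbox{Step 3: conclusion.}
By Lemma \ref{envelope}(v), there is a bounded $u$ with $u\in K$ a.e. in $\Omega$ which is a weak limit of maps $\bar X+\B(w)$, $w\in C_c^\infty(\Omega)$. Therefore $\A(u)=0$ in $\R^3$, $u=\bar X$ a.e. outside $\Omega$, and $\fint_\Omega u=\bar X$. Since $\bar X$ is interior to the tetrahedron $\co(K)$, each state is taken on a set of positive measure. \qed

\appendix

\section{Convex integration in an open set}

The following lemma is a version, for operators with a potential, of the reduction principle of \cite{MSY} and of the Baire category method of \cite[Chapter 3]{KIRK}. We include the proof to show that no assumption on the $\Lambda_\A$-convex hull of $K$ is needed. The notation is that of Section \ref{sec:four}, but we only use that $\U$ is bounded and open.

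\begin{lemma}\label{envelope}
Let $\tilde g$ be defined by \eqref{env}, and let $\Omega\subset\R^3$ be bounded and open. For $X\in\U$, let $\mathcal X_0$ be the set of maps $X+\B(w)$, $w\in C_c^\infty(\Omega)$, with values in $\U$.
\begin{enumerate}[\rm(i)]
\item $\tilde g$ is upper semicontinuous, and $0\le\tilde g\le g$.
\item For each $u\in\mathcal X_0$ there are $u_j\in\mathcal X_0$ with $u_j\rightharpoonup u$ in $L^2(\Omega)$ and $\limsup_j\int_\Omega g(u_j)\le\int_\Omega\tilde g(u)$.
\item If $\Omega=Q$, then $\tilde g(X)\le\int_Q\tilde g(u)$ for all $u\in\mathcal X_0$.
\item $\tilde g$ is convex on every segment contained in $\U$ with direction in $\Lambda_\A$.
\item If $\tilde g\equiv0$, then the weak closure of $\mathcal X_0$ contains a map with values in $K$ a.e. in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
A competitor $w$ in \eqref{env} gives a map whose range is a compact subset of $\U$. It is therefore also a competitor at all nearby points. This, and the choice $w=0$, give (i).

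For (ii), fix $j$. For $x\in\Omega$, choose a competitor $w^x$ for $\tilde g(u(x))$ that is optimal up to $1/j$. Rescale $w^x$ to a small cube $Q'\subset\Omega$ centred at $x$, multiplying it by the $k$-th power of the side length. If $Q'$ is small, then $u+\B(w^x)\in\U$ on $Q'$. If moreover $x$ is a Lebesgue point of $\tilde g(u)$, then
\[
\fint_{Q'}g(u+\B(w^x))\le\tilde g(u(x))+\frac2j\le\fint_{Q'}\tilde g(u)+\frac3j .
\]
By Vitali's theorem, finitely many disjoint such cubes, of diameter less than $1/j$, cover $\Omega$ up to a set of measure $1/j$. Adding the corresponding perturbations to $u$ defines $u_j$. The differences $u_j-u$ are equibounded and have mean zero on each cube, so they converge weakly to zero. This proves (ii), and (iii) follows from (ii) and \eqref{env}.

For (iv), let $X=tZ+(1-t)Z'$, where $[Z,Z']\subset\U$ is parallel to $\mathbb B(\xi)$. Choose a smooth periodic $H$ such that $X+H^{(k)}\mathbb B(\xi)$ takes values in $[Z,Z']$, and equals $Z$ and $Z'$ on fractions of the period close to $t$ and $1-t$. Let $\varphi\in C_c^\infty(Q,[0,1])$ be equal to $1$ on most of $Q$. For $w=j^{-k}\varphi H(j\xi\cdot x)$ we have
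\[
X+\B(w)=X+\varphi H^{(k)}(j\xi\cdot x)\mathbb B(\xi)+O(1/j).
\]
Now apply (iii), let $j\to\infty$ using (i), and then refine $H$ and $\varphi$. This gives $\tilde g(X)\le t\tilde g(Z)+(1-t)\tilde g(Z')$.

For (v), the weak closure $\mathcal X$ of $\mathcal X_0$ in $L^2(\Omega)$ is compact and metrizable. Extend its elements by $X$ outside $\Omega$, and let $\varrho_\eps$ be a standard mollifier. The functional $J(u)\doteq\int_\Omega g(u)$ is the pointwise limit on $\mathcal X$ of the weakly continuous functionals $\int_\Omega g(u*\varrho_\eps)$. By Baire's theorem, $J$ has a point of continuity $u\in\mathcal X$. By (ii) and a diagonal argument, $u$ is the weak limit of a sequence along which $J\to0$. Hence $J(u)=0$.
\end{proof}

\end{document}
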